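\documentclass[aps,pra,onecolumn,superscriptaddress]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\title{Beyond the Abelian torsion gauge field in curved quantum waveguides:\\
helicity gaps and arbitrary holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle held near a space curve by a rotationally symmetric
confinement of width $\eps$. At leading order, torsion acts on a degenerate
transverse band as an Abelian gauge potential that conserves helicity and opens
no gap. We determine what replaces this picture at finite width. For every
transverse level we obtain in closed form the leading coupling between any two
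angular momenta, within an effective Hamiltonian whose error is bounded to all
orders. For the first-excited doublet this gives an explicit Hamiltonian with
error $O(\eps^4)$, in which curvature and torsion act through noncommuting
matrices. On a helix of curvature $\kappa$ and torsion $\tau$, a doublet of
angular momenta $\pm m$ acquires a gap proportional to
$(\eps\kappa)^{2m}[3\kappa^2+m(2m-1)\tau^2]$, inside which helicity is locked to
the direction of motion. Finally, at fixed width and generic energy, we prove
that a chain of helical sections of arbitrarily small curvature realizes
\emph{exactly} any transfer matrix allowed by current conservation and time
reversal, with all evanescent modes included. In particular, the holonomies of
the doublet fill $U(2)$, and those of $M$ open modes fill $U(M)$, with no
reflection.
\end{abstract}

\maketitle

\section{Introduction}

A classical bead sliding freely on a wire responds only to arc length. A quantum
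particle keeps a transverse wavefunction however tightly it is confined, and
through it the particle senses how the wire is embedded in space. Jensen and
Koppe \cite{JK} and da Costa \cite{daCosta} developed the thin-layer procedure
that isolates this effect. In the transverse ground state it yields the scalar
potential $-\hbar^2\kappa^2/(8m_*)$, where $\kappa$ is the curvature and $m_*$
the mass.

Excited transverse states also couple to the connection of the normal bundle
\cite{Takagi,MaranerDestri,Mitchell,Stockhofe}. Hou, Gao, and Guo \cite{HGG}
recently examined this coupling for the first-excited doublet of an isotropic
oscillator. In units $\hbar=2m_*=1$, used throughout, their leading-order
Hamiltonian is
\begin{equation}\label{H0}
H_0=(-\mi\partial_s-\tau\sigma_y)^2-\kappa^2/4 ,
\end{equation}
where the torsion $\tau$ defines a connection of Wilczek--Zee type \cite{WZ}.
Because $H_0$ commutes with the helicity $\sigma_y$, the two branches of a helix
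cross without a gap, helicity is not locked to the direction of motion, and all
holonomies lie in the $U(1)$ group generated by $\sigma_y$.

Several results go beyond leading order. Maraner \cite{Maraner} expanded the full
constrained Hamiltonian formally in the width. Lampart and Teufel \cite{LT}
proved that effective Hamiltonians exist to all orders for isolated bands with
compact cross section, and Haag, Lampart, and Teufel \cite{HLT} evaluated the
leading terms for the ground-state band. In fiber optics, coiling is known to mix
vortices of opposite charge \cite{AY}, and resonant band gaps have been studied
in helical-core fibers \cite{ALY}. Bhandari \cite{Bhandari} showed that planar
bends couple the charges $\pm m$ at order $2m$, with a coefficient given by
multiple sums over intermediate modes.

The control of mode transport has its own literature. Periodic bends convert one
mode into another \cite{Unger,Blake}. Sequences of scatterers have been used to
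tailor multimode transfer matrices \cite{Mandilara}, and general unitary
holonomies have been designed in arrays of coupled waveguides \cite{Universal}.
Fixed-point methods produce exactly invisible obstacles \cite{BN,Bera}.

In the present work we show that all three consequences of Eq.~\eqref{H0} fail at
finite width, and we find what takes their place. Theorem~\ref{T1} gives the
leading helicity-changing term in closed form, with no intermediate sums, for any
smooth curve and any transverse level. Its error bound is of the type proved in
Ref.~\cite{LT}; the new part is the explicit structure. Theorem~\ref{T2} gives
the gap of a helix for every doublet. Theorem~\ref{T3}, our main result,
determines all transfer matrices that can be produced by bending the axis of a
single guide of fixed circular section. It is an exact statement about the
three-dimensional Schr\"odinger equation. To our knowledge neither the gap
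formula nor this classification has appeared before.

Section~\ref{geom} sets up the geometry, and Sec.~\ref{red} derives the effective
Hamiltonians. Section~\ref{helix} treats a single helix and Sec.~\ref{chain} a
chain of helices. Section~\ref{classical} records the classical-wave counterpart,
and Sec.~\ref{concl} concludes. The technical parts of the proofs are in the
appendices.

\section{Geometric framework and exact Hamiltonian}\label{geom}

Let $\bm r_0(s)$ be a smooth curve parametrized by arc length, with tangent
$\bm T$. We use a parallel normal frame \cite{Bishop}, defined by
$\bm T'=q_1\bm e_1+q_2\bm e_2$ and $\bm e_j'=-q_j\bm T$. The curve is described
by its complex curvature \cite{Hasimoto}
\begin{equation}
q=q_1+\mi q_2=\kappa\,\me^{\mi\theta},\qquad \theta'=\tau .
\end{equation}
We assume that $q$ and all its derivatives are bounded. A point of the guide is
$\bm r_0+\eps(x\bm e_1+y\bm e_2)$, and we write $z=x+\mi y=r\me^{\mi\phi}$. The
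metric is $f^2\dif s^2+\eps^2(\dif x^2+\dif y^2)$, with
\begin{equation}
f=1-\eps w,\qquad w=\tfrac12(\bar qz+q\bar z).
\end{equation}
The guide is assumed not to intersect itself and to satisfy $f\ge1/2$.

The confining potential is $\eps^{-2}V(r)$, and
$h=-\partial_x^2-\partial_y^2+V$ is the transverse Hamiltonian. We treat two
cases.
\begin{itemize}
\item[(W)] $V$ is bounded and there is a Dirichlet wall at $r=r_0$. The hard-wall
tube is $V=0$.
\item[(O)] $V=r^2$, as in Ref.~\cite{HGG}, with $\eps$ the oscillator length. A
Dirichlet wall at a fixed physical distance, $r=d_0/\eps$, keeps the coordinates
well defined. Here $h$ denotes the oscillator on the whole plane.
\end{itemize}
The eigenfunctions of $h$ can be taken as
$\chi_m=\rho_m(r)\me^{\mi m\phi}/\sqrt{2\pi}$, with $\rho_m=\rho_{-m}$ real. The
radial problem is nondegenerate, so each eigenvalue $m$ of $L=-\mi\partial_\phi$
occurs at most once in a given level. We call a level containing only $\pm m$,
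with $m\ge1$, a \emph{doublet}. The first-excited oscillator level is a doublet.
So is every hard-wall level with $m\neq0$, since Bessel functions of distinct
nonnegative integer orders share no positive zero \cite{Watson}.

Multiplying the wavefunction by $\eps f^{1/2}$ gives the standard form \cite{HLT}
\begin{equation}\label{H}
H=\eps^{-2}h+K,\qquad K=pf^{-2}p+W,\qquad
W=-\frac{\kappa^2}{4f^2}+\frac{f''}{2f^3}-\frac{5f'^2}{4f^4},
\end{equation}
where $p=-\mi\partial_s$ and primes denote $\partial_s$ at fixed $x,y$. The
Frenet coordinates are $u+\mi v=\me^{-\mi\theta}z$. In them $w=\kappa u$, and $p$
becomes
\begin{equation}
\Pi=p-\tau L .
\end{equation}
The minimal coupling to torsion is therefore exact. Only the factor $f$ can
change $L$.

The binomial series for $f^{-2}$, $f^{-3}$, and $f^{-4}$ give
$K=\sum_{n\ge0}\eps^n K_n$, with
\begin{equation}\label{Dn}
K_n=(n+1)\,\mathcal D_n[w],\qquad
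\mathcal D_n[w]=pw^np-\frac{\kappa^2}{4}w^n-\frac n4w^{n-1}w''
-\frac{5n(n-1)}{24}w^{n-2}w'^2 .
\end{equation}
Each $K_n$ is a homogeneous polynomial of degree $n$ in $z$ and $\bar z$.

\section{Thin-waveguide reduction and effective Hamiltonians}\label{red}

\subsection{Arbitrary transverse level}

Fix an eigenvalue $\lambda$ of $h$, with projector $P$, and set
$\hat H=H-\lambda/\eps^2$. A function $\psi(s)$ with values in the range of $P$
is identified with the wavefunction $\sum_m\psi_m(s)\chi_m$. We write
$\|\psi\|_\nu=\|(1+p^2)^{\nu/2}\psi\|$.

\begin{theorem}\label{T1}
There is a formal series $H_{\rm eff}=\sum_j\eps^jH_j$ of symmetric matrix
differential operators with the following properties.

(a) $H_{\rm eff}=PKP+O(\eps^4)$.

(b) Let $n=m-m'\ge0$. The matrix element $(H_{\rm eff})_{mm'}$ contains only the
powers $\eps^n,\eps^{n+2},\dots$, and
\begin{equation}\label{flip}
(H_{\rm eff})_{mm'}=(n+1)\Bigl(\frac\eps2\Bigr)^{n}\mu_{mm'}\,
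\mathcal D_n[\bar q]+O(\eps^{n+2}),\qquad
\mu_{mm'}=\int\rho_m\rho_{m'}\,r^{n+1}\dif r .
\end{equation}

(c) Let $\tilde H^{(N)}$ be the series truncated after order $N$, with the
high-momentum cutoff of Eq.~\eqref{cut}. There are a linear map $U$ and constants
$C,\nu$ such that, for small $\eps$ and all $t$,
\begin{equation}\label{dyn}
\|U\psi-\psi\|\le C\eps^3\|\psi\|_\nu,\qquad
\bigl\|\me^{-\mi t\hat H}U\psi-U\me^{-\mi t\tilde H^{(N)}}\psi\bigr\|
\le C\eps^{N+1}|t|\,\|\psi\|_\nu .
\end{equation}
\end{theorem}

We derive (a) and (b) here and prove (c) in Appendix~\ref{A}. The tool is the
wave operator of Bloch and des Cloizeaux \cite{Bloch}. Let
$R=(1-P)(h-\lambda)^{-1}$. We seek $X=(1-P)XP$ and $B=PBP$ such that
$\hat H(P+X)=(P+X)B$. Projecting with $P$ and $1-P$ gives
\begin{equation}\label{rec}
B=PK(P+X),\qquad X=-\eps^2R\,[K(P+X)-XB].
\end{equation}
These equations determine $X$ and $B$ order by order. Put $S=P+X^\dagger X$ and
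\begin{equation}\label{herm}
\mathcal U=(P+X)S^{-1/2},\qquad H_{\rm eff}=S^{1/2}BS^{-1/2}.
\end{equation}
Then $\mathcal U^\dagger\mathcal U=P$ and
$\hat H\mathcal U=\mathcal UH_{\rm eff}$ as formal series. Hence
$H_{\rm eff}=\mathcal U^\dagger\hat H\mathcal U$ is symmetric.

The operator $K_0=p^2-\kappa^2/4$ acts only on $s$, so $RK_0P=0$ and $PK_0X=0$.
The first identity gives $X=O(\eps^3)$ and $S=P+O(\eps^6)$. The second gives
$PKX=O(\eps^4)$. This proves (a).

By Eqs.~\eqref{rec} and \eqref{herm}, each term of $H_{\rm eff}$ is a product of
projectors $P$, some number $j$ of factors $R$, and operators
$K_{n_1},\dots,K_{n_l}$. It carries the power $\eps^{2j+n_1+\dots+n_l}$, and the
terms with $j=0$ add up to $PKP$. Now $P$ and $R$ commute with $L$, while
$K_{n_i}$ changes $L$ by one of $-n_i,-n_i+2,\dots,n_i$. A total change $n$
therefore requires $\sum_in_i\in\{n,n+2,\dots\}$. The power $\eps^n$ arises only
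from $j=0$, that is, from the $z^n$ term of $PK_nP$. This term is obtained by
replacing $w$ with $\bar qz/2$ in Eq.~\eqref{Dn}, which proves (b).

Each virtual transition to another level thus costs an extra factor $\eps^2$.
This is why the leading coupling depends on the confinement only through one
radial moment.

\subsection{First-excited doublet}

For $m=\pm1$ all odd orders vanish by (b), and $H_2=PK_2P$ by (a). We use the
real Frenet basis proportional to $(u,v)$, in which $L=\sigma_y$ and
$\Pi=p-\tau\sigma_y$. With $\mu=\langle r^2\rangle$, equal to $2$ for the
oscillator,
\begin{equation}
Pu^2P=\tfrac\mu4(2+\sigma_z),\qquad Pv^2P=\tfrac\mu4(2-\sigma_z),\qquad
PuvP=\tfrac\mu4\sigma_x .
\end{equation}
Differentiating $q=\kappa\me^{\mi\theta}$ gives $w'=\kappa'u+\kappa\tau v$ and
$w''=(\kappa''-\kappa\tau^2)u+(2\kappa'\tau+\kappa\tau')v$. Substitution into
Eq.~\eqref{Dn} yields $H_{\rm eff}=H_0+\eps^2H_2+O(\eps^4)$, where $H_0$ is
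Eq.~\eqref{H0} and
\begin{align}\label{H2}
H_2=\frac{\mu}{16}\Bigl\{&12\,\Pi\,\kappa^2(2+\sigma_z)\,\Pi
-(3\kappa^4+6\kappa\kappa''+5\kappa'^2)(2+\sigma_z)\notag\\
&+\kappa^2\tau^2(2+11\sigma_z)-(22\kappa\kappa'\tau+6\kappa^2\tau')\sigma_x\Bigr\}.
\end{align}
No cutoff is needed at this order, and Eq.~\eqref{dyn} gives
\begin{equation}\label{err}
\bigl\|\me^{-\mi t\hat H}\psi-\me^{-\mi t(H_0+\eps^2H_2)}\psi\bigr\|
\le C(\eps^3+\eps^4|t|)\|\psi\|_\nu .
\end{equation}
For $H_0$ alone the corresponding bound is $C(\eps^3+\eps^2|t|)\|\psi\|_\nu$.
Equation~\eqref{err} extends the controlled times from $|t|\ll\eps^{-2}$ to
$|t|\ll\eps^{-4}$.

The noncommutativity in Eq.~\eqref{H2} is not a gauge artifact. In the parallel
frame $H_0$ is scalar, so a matrix function of $s$ that commutes with it is
constant. To commute with $H_2$ as well, it must commute with the coefficient of
$p^2$. In the basis $\chi_{\pm1}$, the traceless part of that coefficient is
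\begin{equation}
\frac{3\mu}{4}\begin{pmatrix}0&\bar q(s)^2\\ q(s)^2&0\end{pmatrix}.
\end{equation}
Near a point where $\kappa\tau\ne0$ the phase of $q^2$ varies, so these matrices
do not commute with one another and only scalars commute with all of them. For
such a curve, no $\eps$-independent choice of basis splits the doublet into two
scalar problems.

\section{Helical quantum wire: gap and helicity locking}\label{helix}

For a helix, $q=\kappa\me^{\mi\tau s}$ with constants $\kappa>0$ and $\tau\ne0$.
The Frenet momentum $k$, the eigenvalue of $p+\tau L$, is conserved. At fixed $k$
the Hamiltonian is the two-dimensional operator
\begin{equation}\label{Hk}
H(k)=\eps^{-2}h+f^{-1/2}(k-\tau L)f^{-1}(k-\tau L)f^{-1/2}-\frac{\kappa^2}{4f^2},
\qquad f=1-\eps\kappa u .
\end{equation}
Consider a doublet $\pm m$, and let $E_-(k)\le E_+(k)$ be the two corresponding
exact eigenvalues of $H(k)-\lambda/\eps^2$. At leading order they are the
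parabolas $(k\mp m\tau)^2-\kappa^2/4$, which cross at $k=0$.

The coupling between the parabolas follows by applying Eq.~\eqref{flip}, with
$n=2m$, to $\me^{\mi(k+m\tau)s}\chi_{-m}$. The four terms of
$\mathcal D_{2m}[\bar q]$ contribute $\kappa^{2m}$ times
\begin{equation}
(k^2-m^2\tau^2)-\frac{\kappa^2}4+\frac m2\tau^2+\frac{5m(2m-1)}{12}\tau^2 .
\end{equation}
The off-diagonal element is therefore
\begin{equation}\label{b}
b(k)=(2m+1)\langle r^{2m}\rangle\Bigl(\frac{\eps\kappa}2\Bigr)^{2m}
\Bigl[k^2-\frac{\kappa^2}4-\frac{m(2m-1)}{12}\tau^2\Bigr]+O(\eps^{2m+2}).
\end{equation}
At $k=0$ curvature and torsion enter with the same sign, so they cannot cancel.

\begin{theorem}\label{T2}
(a) As $\eps\to0$, the gap $\Delta_m=E_+(0)-E_-(0)$ is
\begin{equation}\label{gap}
\Delta_m=\frac{2m+1}{6}\,\langle r^{2m}\rangle
\Bigl(\frac{\eps\kappa}{2}\Bigr)^{2m}
\bigl[3\kappa^2+m(2m-1)\tau^2\bigr]+O(\eps^{2m+2}).
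\end{equation}

(b) Fix $k_*>2m|\tau|$, and let $E$ lie within $\Delta_m/4$ of the center of the
gap. For small $\eps$ the doublet has exactly two states of energy $E$ with
$|k|\le k_*$. Their momenta are $\pm2m\tau+O(\eps^2)$, their transverse profiles
are $\chi_{\pm m}+O(\eps^2)$, and their group velocities are
$\pm2m\tau+O(\eps)$.
\end{theorem}

The proof is in Appendix~\ref{B}. For the oscillator doublet of Ref.~\cite{HGG},
restoring units,
\begin{equation}
\Delta_1\simeq\frac{\hbar^2}{2m_*}\,\frac{(\eps\kappa)^2}{4}\,(3\kappa^2+\tau^2).
\end{equation}
The nanowire considered there has
$\kappa\approx\tau\approx0.025\,{\rm nm}^{-1}$. For $\eps=4\,$nm this formula
gives about $1\%$ of the torsion energy $\hbar^2\tau^2/(2m_*)$.

Inside the gap, the doublet carries one helicity to the right and the opposite
helicity to the left. This resembles the helical gap of a Rashba wire
\cite{Streda}, but it needs no magnetic field. Time reversal squares to $+1$ for
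a spinless particle and so does not protect the crossing. Part (b) concerns the
doublet only: lower transverse bands remain open at the same energy, at momenta
of order $1/\eps$.

\section{Chains of helices: arbitrary holonomies}\label{chain}

\subsection{Transfer matrix and main result}

We now fix the width, set $\eps=1$, and work in case (W). This includes harmonic
confinement with a wall at any finite radius. Let $E$ be an energy that is not an
eigenvalue of $h$, and let $M$ be the number of transverse modes below $E$. Each
open level $\lambda_j$ has wave number $k_j=\sqrt{E-\lambda_j}$. We let $\beta$
run over the numbers $\pm k_j$ and write $P_\beta$ for the projector on the
corresponding level.

Suppose that the guide is straight outside a bounded interval. Consider solutions
of $H\Phi=E\Phi$ whose closed-channel part is square integrable. In each lead the
open part of $\Phi$ is
\begin{equation}\label{amp}
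\varphi=\sum_\beta(2|\beta|)^{-1/2}\,\me^{\mi\beta s}A_\beta,\qquad
A_\beta\in\operatorname{Ran}P_\beta .
\end{equation}
The transfer matrix $\mathcal T$, when it exists, maps the amplitudes in the left
lead to those in the right lead. Modes are referred to the parallel frame, and a
straight guide has $\mathcal T=1$. In this frame Eq.~\eqref{H0} is scalar, so it
predicts that a doublet is transported unchanged up to a common factor.

The current $\operatorname{Im}\int f^{-2}\bar\Phi\Phi'\,\dif x\,\dif y$ is
independent of $s$, so $\mathcal T$ preserves $\sum_\beta\sgn\beta\,\|A_\beta\|^2$.
Since $H$ is real, $\mathcal T$ also commutes with $A_\beta\mapsto\bar A_{-\beta}$.
These two conditions define a connected group $G\simeq Sp(2M,\mathbb R)$
\cite{Chen}. Its elements correspond to the unitary reciprocal scattering matrices
with invertible transmission block. We show that there is no further constraint,
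under two hypotheses.
\begin{itemize}
\item[(H1)] The $k_j$ satisfy no relation $\sum_jn_jk_j=0$ with integers $n_j$
and $0<\sum_j|n_j|\le4$.
\item[(H2)] $M>1$, and every open mode can be reached from the ground mode by
steps between open modes of different energy that are coupled by $z$ or $\bar z$.
\end{itemize}
Hypothesis (H1) excludes only finitely many energies between consecutive
thresholds. Hypothesis (H2) holds for the hard-wall tube at every energy above
the first doublet. Both facts are shown in Appendix~\ref{D}. If only the ground
mode and the lowest $m=\pm1$ doublet are open, (H2) holds for every $V$, because
both radial functions are positive. In that case (H1) says only that
$k_0/k_1\ne2,3$.

Fix a smooth function $\eta\ge0$ with support inside $(0,1)$ and unit integral. A
\emph{chain of helices} is a curve with
\begin{equation}\label{q}
q(s)=\delta\sum_{j=1}^Jc_j\,\eta(\delta s-j+1)\,\me^{\mi\tau_js},\qquad
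c_j\in\mathbb C .
\end{equation}
Its $j$th section has length $1/\delta$, constant torsion $\tau_j$, and a slowly
tapered curvature of order $\delta$.

\begin{theorem}\label{T3}
Assume (H1) and (H2), and let $\mathcal T_*\in G$. There are an integer $J$,
torsions $\tau_1,\dots,\tau_J$, and a constant $C$ with the following property.
For every sufficiently small $\delta>0$ one can choose $|c_j|\le C$ so that the
guide \eqref{q} does not intersect itself and has transfer matrix exactly
$\mathcal T_*$.
\end{theorem}

For $\mathcal V\in U(M)$, the matrix
$\operatorname{diag}(\mathcal V,\bar{\mathcal V})$, acting on right and left
movers, belongs to $G$. Hence \emph{every unitary transformation of the open modes
is the transmission matrix of a reflectionless, arbitrarily weakly curved guide}.
In particular, any element of $U(2)$ can be applied to a doublet while all other
open modes are left unchanged. We use the word holonomy for this transport
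matrix. Unlike the adiabatic Wilczek--Zee holonomy, it depends on the energy.

\subsection{Derivation}

The proof has three steps. We first compute the action of one section, then show
that such sections generate $G$, and finally remove the error.

\emph{Step 1: resonant sections.} We choose each torsion as $\tau=\beta-\beta'$
with $|\beta|\ne|\beta'|$. This is the condition that two torsion-shifted
parabolas, from different levels and with $|m-m'|=1$, cross at energy $E$. For a
linear function $\ell(x,y)$, let $[\ell]_{\beta,\beta'}$ be the block matrix that
sends $A_{\beta'}$ to $P_\beta\ell A_{\beta'}$ in slot $\beta$. Define
\begin{align}
Y_{\beta\beta'}(\ell)&=\sgn\beta\,[\ell]_{\beta,\beta'}
-\sgn\beta'\,[\ell]_{-\beta',-\beta},\notag\\
Z_\tau(c)&=-\mi\gamma\bigl[c\,Y_{\beta\beta'}(\bar z)
+\bar c\,Y_{\beta'\beta}(z)\bigr],\qquad
\gamma=\frac{(\beta+\beta')^2}{8\sqrt{|\beta\beta'|}}>0 .\label{Z}
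\end{align}
Appendix~\ref{C} proves that, for small $\delta$, the guide \eqref{q} does not
intersect itself and has a transfer matrix $\mathcal T_\delta(c)$. This matrix
depends continuously on $c=(c_1,\dots,c_J)$ and satisfies
\begin{equation}\label{prod}
\mathcal T_\delta(c)=\me^{Z_{\tau_J}(c_J)}\cdots\me^{Z_{\tau_1}(c_1)}+O(\delta),
\end{equation}
uniformly for bounded $c$.

\emph{Step 2: the generated algebra.} The matrices $Z_\tau(c)$ lie in the Lie
algebra $\mathfrak g$ of $G$. In a real basis of modes, split into right and left
movers, its complexification is
\begin{equation}
\mathfrak g_{\mathbb C}=\left\{\begin{pmatrix}F&D\\D'&-F^T\end{pmatrix}:
\ D=D^T,\ D'=D'^T\right\}.
\end{equation}
Taking $c=1$ and $c=\mi$ separates the two terms in Eq.~\eqref{Z}. The complex
algebra $\mathfrak a$ generated by the $Z_\tau(c)$ therefore contains every
$Y_{\beta\beta'}(\ell)$ with $|\beta|\neq|\beta'|$ and $\ell\in\{z,\bar z\}$.

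For $\beta,\beta'>0$ these matrices are block diagonal, with
$F=P_\beta\ell P_{\beta'}$. Label the open modes of definite $m$ by $|a\rangle$,
with $|0\rangle$ the nondegenerate ground mode. A level contains each $m$ at most
once, so $F$ maps each such mode to a multiple of a single mode. If $|a\rangle$ is
one step from $|0\rangle$, then $|a\rangle\langle0|$ is itself a multiple of some
$F$. Suppose next that $|a\rangle\langle0|$ has been generated and that $b\ne0$ is
one step from $a$. For the corresponding $F$ we have $\langle0|F=0$, so
\begin{equation}
\bigl[F,\,|a\rangle\langle0|\bigr]=\langle b|\ell|a\rangle\;|b\rangle\langle0| .
\end{equation}
By (H2) we obtain $|b\rangle\langle0|$ for every $b\neq0$. The set of matrices $F$
is closed under adjoints, so we obtain $|0\rangle\langle b|$ as well. Together
these generate all traceless $F$.

For $\beta>0>\beta'$, the only nonzero block of $Y_{\beta\beta'}(\ell)$ is
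$D=P_\beta\ell P_{\beta'}+P_{\beta'}\ell P_\beta$. By (H2) it is nonzero for some
choice. Symmetric matrices form an irreducible representation of
$\mathfrak{sl}(M,\mathbb C)$, so $\mathfrak a$ contains every $D$. The case
$\beta<0<\beta'$ gives every $D'$ in the same way. The commutator of $D=1$ with
$D'=1$ gives $F=1$. Thus $\mathfrak a=\mathfrak g_{\mathbb C}$, and the real
algebra generated by the $Z_\tau(c)$ is $\mathfrak g$.

\emph{Step 3: exact realization.} We combine a standard controllability argument
\cite{JS} with a fixed-point argument in the spirit of Refs.~\cite{BN,Bera}. Let
$\Gamma$ be the group of finite products of the matrices $\me^{Z_\tau(c)}$. The
real span of all $gZ_\tau(c)g^{-1}$, $g\in\Gamma$, is invariant under conjugation
by $\Gamma$. It is therefore invariant under commutation with each $Z_\tau(c)$,
and equals $\mathfrak g$ by Step 2. Choose a basis $g_iZ_ig_i^{-1}$ of this form,
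$i=1,\dots,\dim G$. The map $t\mapsto\prod_ig_i\me^{t_iZ_i}g_i^{-1}$ takes values
in $\Gamma$ and is a local diffeomorphism at $t=0$. So $\Gamma$ is an open
subgroup of the connected group $G$, and $\Gamma=G$.

It follows that
\begin{equation}
\mathcal F(t)=\mathcal T_*\prod_ig_i\,\me^{t_iZ_i}g_i^{-1}
\end{equation}
is a product of the form \eqref{prod}, with fixed torsions and with amplitudes
$c(t)$ affine in $t$. Choose a closed ball $|t|\le t_0$ in the interior of a
region where $\mathcal F$ is a diffeomorphism. The exact transfer matrix lies in
$G$, so for small $\delta$ the map
\begin{equation}
t\mapsto t-\mathcal F^{-1}\bigl(\mathcal T_\delta(c(t))\bigr)
\end{equation}
is defined and continuous on this ball. By Eq.~\eqref{prod} it is $O(\delta)$, so
it maps the ball into itself. Brouwer's theorem gives a fixed point, at which
$\mathcal T_\delta(c(t))=\mathcal F(0)=\mathcal T_*$. This proves
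Theorem~\ref{T3}.

\subsection{Planar sections and an explicit example}

Theorem~\ref{T3} also holds without torsion. In each section of Eq.~\eqref{q},
replace $c\,\me^{\mi\tau s}$ by $\operatorname{Re}(c\,\me^{\mi\tau s})$ or by
$\mi\operatorname{Re}(c\,\me^{\mi\tau s})$. The section is then a planar
serpentine, and $\tau$ is only its modulation frequency. In Eq.~\eqref{Z}, both
$z$ and $\bar z$ are replaced by $x$, or both by $y$. The complex span of the
generators is unchanged, and so is the proof. At finite width, the integrated
torsion therefore places no restriction on the holonomy.

As an example, let only the ground mode and the first doublet be open, and take
$\tau=k_0-k_1$. A helical section couples $|0\rangle$ to $\chi_{+1}$ alone. If
$\gamma|c\,\langle0|\bar z|\chi_{+1}\rangle|=\pi$, the wave makes one full
excursion into the ground mode and returns with the opposite sign. The doublet is
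then transformed by $-\sigma_y+O(\delta)$. A planar section along $x$, with $|c|$
larger by a factor $\sqrt2$, does the same to the mode proportional to $x$ and
gives $-\sigma_z+O(\delta)$. Up to these errors the two holonomies anticommute.
The mechanism is the three-level scheme of nonadiabatic holonomic gates
\cite{Sjoqvist}, driven here by the shape of the guide.

\section{Classical-wave analogue}\label{classical}

For $V=0$, the equation $H\Phi=E\Phi$ is the Helmholtz equation in a circular duct
with pressure-release walls, and $\sqrt E$ is the free-space wave number.
Theorems~\ref{T2} and \ref{T3} apply to this system without change. A thin helical
duct has a frequency window in which a vortex doublet propagates with its
handedness tied to its direction. A gently bent duct can act as any lossless
reciprocal mode converter with invertible transmission. Our proofs do not cover
rigid walls or the elastic rods of Ref.~\cite{HGG}.

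\section{Conclusion}\label{concl}

The Abelian character of the torsion gauge field is a property of the zero-width
limit. At finite width, curvature couples the helicities $\pm m$ at order
$\eps^{2m}$ through the operator \eqref{flip}. On a helix this opens the gap
\eqref{gap} and locks helicity to the direction of motion. For general curves the
holonomy group of a doublet grows from $U(1)$ to $U(2)$. The set of attainable
transfer matrices is the whole of $Sp(2M,\mathbb R)$, which is the largest set
compatible with current conservation and time reversal.

The results refer to two different regimes. Theorems~\ref{T1} and \ref{T2} keep
the curve fixed and let the width shrink. Theorem~\ref{T3} keeps the width fixed
and uses long, weakly curved sections whose pitch resonates with differences of
wave numbers. It is an existence statement at a single energy. We have not
optimized the length of the guide or estimated its bandwidth.

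\appendix

\section{Error bound for the effective dynamics}\label{A}

Let $H^{(N)}=\sum_{j\le N}\eps^jH_j$, and let $U$ be the series $\mathcal U$ of
Eq.~\eqref{herm} truncated after order $N+2$. Each coefficient of $U$ is a finite
sum of transverse profiles times differential operators in $s$, whose coefficients
are bounded with all derivatives. Each profile is either some $\chi_m$ or lies in
the range of $R$, so it belongs to the domain of $h$. In case (O) the profiles are
polynomials times a Gaussian. We then multiply $U$ by a smooth function of
$\eps r$ that equals $1$ for $\eps r\le d_0/2$ and vanishes at the wall. This
produces only exponentially small errors. The first bound in Eq.~\eqref{dyn}
follows from $X=O(\eps^3)$.

Since $f\ge1/2$, the Taylor remainder of $K$ after order $N$ is a second-order
operator in $s$ with coefficients bounded by $C\eps^{N+1}(1+r)^{N+1}$. In
$\hat HU-UH^{(N)}$ all terms through order $N$ cancel, because
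$\hat H\mathcal U=\mathcal UH_{\rm eff}$. Hence, for some $\nu$,
\begin{equation}\label{res}
\|(\hat HU-UH^{(N)})\psi\|\le C\eps^{N+1}\|\psi\|_\nu .
\end{equation}

The operator $H^{(N)}$ may contain high derivatives with small coefficients. Let
$n_*$ be its order, let $\Theta$ project on $|p|\le\eps^{-1/n_*}$, and define
\begin{equation}\label{cut}
\tilde H^{(N)}=H_0+\Theta\,(H^{(N)}-H_0)\,\Theta .
\end{equation}
Because $\|(1-\Theta)\psi\|_\nu\le\eps^{N}\|\psi\|_{\nu+Nn_*}$, Eq.~\eqref{res}
also holds for $\tilde H^{(N)}$, with a larger $\nu$ that we take to be even.

The difference $\tilde H^{(N)}-p^2$ is symmetric and is bounded on every Sobolev
space, uniformly in $\eps$. Therefore $\tilde H^{(N)}$ is self-adjoint, and
$\|\psi\|_\nu$ is uniformly equivalent to
$\|\psi\|+\|(\tilde H^{(N)})^{\nu/2}\psi\|$. The latter quantity is conserved, so
$\psi(t)=\me^{-\mi t\tilde H^{(N)}}\psi$ satisfies
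$\|\psi(t)\|_\nu\le C\|\psi\|_\nu$ for all $t$. Duhamel's formula,
\begin{equation}
\me^{-\mi t\hat H}U\psi-U\psi(t)
=-\mi\int_0^t\me^{-\mi(t-t')\hat H}\,(\hat HU-U\tilde H^{(N)})\,\psi(t')\,\dif t',
\end{equation}
now gives the second bound in Eq.~\eqref{dyn}. For a doublet,
$H^{(3)}=H_0+\eps^2H_2$ is a uniformly elliptic operator of second order. The same
equivalence of norms then holds without $\Theta$, which justifies Eq.~\eqref{err}.

\section{Exact bands of the helix}\label{B}

All estimates here are uniform for $|k|\le k_*$. Equation~\eqref{Hk} gives
$H(k)\ge\eps^{-2}h-\kappa^2$, and in case (O) the wall can only raise eigenvalues.
Using the eigenfunctions of $h$ as trial states, cut off in case (O), the min--max
principle shows that the $l$th eigenvalue of $H(k)$ is $\eps^{-2}$ times the $l$th
eigenvalue of $h$, up to $O(1)$. Exactly two eigenvalues therefore lie within
$O(1)$ of $\lambda/\eps^2$, and all others are at a distance of order $\eps^{-2}$
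or more. Let $\mathcal P$ be the spectral projector on these two.

Take $N=2m+1$. The construction of Sec.~\ref{red} commutes with $p+\tau L$, so at
fixed $k$ the operator $H^{(N)}$ is a Hermitian matrix, polynomial in $k$:
\begin{equation}
\mathcal M(k)=\begin{pmatrix}e+d&b\\ \bar b&e-d\end{pmatrix}.
\end{equation}
The cancellation that gave Eq.~\eqref{res} gives
$[H(k)-\lambda/\eps^2]U=U\mathcal M+O(\eps^{2m+2})$. It follows that $\mathcal PU$
is, up to $O(\eps^3)$, an isometry from $\mathbb C^2$ onto the range of
$\mathcal P$. It conjugates the restriction of $H(k)-\lambda/\eps^2$ to
$\mathcal M+O(\eps^{2m+2})$. Hence
\begin{equation}\label{Epm}
E_\pm(k)=e\pm\sqrt{d^2+|b|^2}+O(\eps^{2m+2}).
\end{equation}

Complex conjugation commutes with $K_n$, $P$, and $R$, and it maps $(k,m)$ to
$(-k,-m)$. Together with Hermiticity, this makes $e$ and $b$ even in $k$ and $d$
odd. In particular $d(0)=0$, so $\Delta_m=2|b(0)|+O(\eps^{2m+2})$. With
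Eq.~\eqref{b} this proves part (a).

The same parities and Theorem~\ref{T1}(b) give
\begin{equation}
e(k)=e(0)+k^2[1+O(\eps^2)],\qquad
d^2+|b|^2=|b(0)|^2+4m^2\tau^2k^2[1+O(\eps^2)].
\end{equation}
For $|k|\le m|\tau|$ and small $\eps$, the upper eigenvalue of $\mathcal M$ is then
at least $e(0)+|b(0)|$. The lower one is at most $e(0)-|b(0)|$, because
$k^2+2|b(0)|\le2m^2\tau^2$. By Eq.~\eqref{Epm}, no state in this range has energy
$E$.

For $m|\tau|\le|k|\le k_*$ we have $E_\pm(k)-E=k^2\pm2m|\tau k|+O(\eps^2)$. Any
solution therefore lies on the lower branch at $k=\pm2m\tau+O(\eps^2)$, and one
exists near each of these points by continuity. There the two eigenvalues are
separated by a distance of order one, and $\mathcal M$ is diagonal up to
$O(\eps^2)$. The normalized eigenvector is thus $\varphi=\chi_{\pm m}+O(\eps^2)$.

The Hellmann--Feynman formula gives
$\partial_kE_-=2\operatorname{Re}\langle\varphi|f^{-2}(k-\tau L)\varphi\rangle$.
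The eigenvalue equation implies $\|(k-\tau L)\varphi\|=O(1/\eps)$, so the bra may
be replaced by $\chi_{\pm m}$ with error $O(\eps)$. Letting the operator act to the
left then gives $\partial_kE_-=2(k\mp m\tau)+O(\eps)=\pm2m\tau+O(\eps)$. The
branch is strictly monotonic near each point, so each solution is unique. This
proves part (b).

\section{Transfer matrix of a chain of helices}\label{C}

We prove Eq.~\eqref{prod}. Constants may depend on $E$, $V$, $r_0$, $\eta$, the
torsions, $J$, and a bound on $c$, but not on $\delta$. The functions
$g=f^{-2}-1$ and $W$ are supported in $I=[0,J/\delta]$. In a section of torsion
$\tau$,
\begin{equation}\label{gW}
g=2w+O(\delta^2),\qquad W=-\tfrac12w''+O(\delta^2)=\tfrac12\tau^2w+O(\delta^2).
\end{equation}

\emph{Elimination of the closed channels.} Let $P_o$ project on the open modes.
Put $\varphi=P_o\Phi$, $\xi=\Phi-\varphi$, and $\varpi=P_o(1+g)\Phi'$. The equation
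$H\Phi=E\Phi$ is equivalent to
\begin{equation}\label{sys}
\varphi'=\varpi-P_og\Phi',\qquad
\varpi'=(h-E)\varphi+P_oW\Phi,\qquad
\xi=G_c\bigl[\partial_s(g\Phi')-W\Phi\bigr],
\end{equation}
where $G_c=(p^2+h-E)^{-1}(1-P_o)$. On the closed channels $h-E$ is bounded below by
a positive constant. Hence $G_c$, $\partial_sG_c$, and $\partial_sG_c\partial_s$
are bounded on $L^2$. We define amplitudes at every $s$ by
\begin{equation}
A_\beta=(2|\beta|)^{-1/2}\me^{-\mi\beta s}P_\beta
\bigl(|\beta|\varphi-\mi\sgn\beta\,\varpi\bigr).
\end{equation}
Then Eq.~\eqref{amp} holds everywhere, and
$\varpi=\sum_\beta\mi\beta(2|\beta|)^{-1/2}\me^{\mi\beta s}A_\beta$. The first two
equations in \eqref{sys} become
\begin{equation}\label{Aeq}
A_\beta'=-(2|\beta|)^{-1/2}\me^{-\mi\beta s}P_\beta
\bigl(|\beta|\,g\Phi'+\mi\sgn\beta\,W\Phi\bigr).
\end{equation}

Given any continuous $A$ on $I$, and hence $\varphi$ and $\varpi$, consider the
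equations
\begin{equation}
\zeta=\varpi-P_og(\zeta+\xi'),\qquad
\xi=G_c\bigl[\partial_s\bigl(g(\zeta+\xi')\bigr)-W(\varphi+\xi)\bigr].
\end{equation}
Since $g$ and $W$ are $O(\delta)$, a Neumann series gives a unique solution
$(\zeta,\xi)$. It is linear in $A$ and satisfies
\begin{equation}\label{closed}
\|\zeta-\varpi\|_{L^2(I)}+\|\xi\|_{L^2}+\|\xi'\|_{L^2}\le C\delta\|A\|_{L^2(I)} .
\end{equation}
Substituting $\Phi=\varphi+\xi$ and $\Phi'=\zeta+\xi'$ turns Eq.~\eqref{Aeq} into a
closed equation for $A$. Any solution of it has $\varphi'=\zeta$, so it is
equivalent to the system \eqref{sys}. By Eqs.~\eqref{gW} and \eqref{closed} it
reads $A'=\mathcal B(s)A+\mathcal RA$, where
\begin{equation}\label{Bmat}
\mathcal B_{\beta\beta'}(s)=-\mi\sgn\beta\;
\frac{4\beta\beta'+\tau^2}{4\sqrt{|\beta\beta'|}}\;
\me^{\mi(\beta'-\beta)s}\,P_\beta wP_{\beta'}
\end{equation}
and $\|\mathcal RA\|_{L^2(I)}\le C\delta^2\|A\|_{L^2(I)}$.

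Since $|I|=J/\delta$, the Cauchy--Schwarz inequality gives
$\|\mathcal RA\|_{L^1(I)}\le C\delta\sup_I|A|$. Moreover
$\int_I\|\mathcal B\|\,\dif s\le C$, so the propagator of $\mathcal B$ is bounded.
Duhamel's formula and a second Neumann series give a unique solution for every
$A(0)$. Both series converge uniformly in $c$. Thus $\mathcal T_\delta(c)$ exists,
is continuous in $c$, and differs by $O(\delta)$ from the propagator of
$\mathcal B$ across $I$.

\emph{Averaging.} In one section,
$w=\frac12\delta\eta\,(\bar c\,\me^{-\mi\tau s}z+c\,\me^{\mi\tau s}\bar z)$ with
$\tau=\beta-\beta'$. By (H1), the only ordered pairs with difference $\tau$ are
$(\beta,\beta')$ and $(-\beta',-\beta)$. For these pairs
$4\beta\beta'+\tau^2=(\beta+\beta')^2$. Equation~\eqref{Bmat} therefore takes the
form
\begin{equation}
\mathcal B=\delta\eta\,[Z_\tau(c)+\mathcal N'(s)],
\end{equation}
where $\mathcal N$ is a finite sum of oscillating exponentials and hence bounded.
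The substitution $A=(1+\delta\eta\,\mathcal N)\tilde A$ turns $A'=\mathcal BA$ into
$\tilde A'=[\delta\eta Z_\tau(c)+O(\delta^2)]\tilde A$. The section has length
$1/\delta$, and $\eta$ has unit integral and vanishes at both ends. Its propagator
is therefore $\me^{Z_\tau(c)}+O(\delta)$, which proves Eq.~\eqref{prod}.

\emph{Absence of self-intersections.} The same substitution applies to the frame
equations of Sec.~\ref{geom}. They have no nonoscillating term because
$\tau_j\ne0$, so $\bm T(s)=\bm T(0)+O(\delta)$ for all $s$. For small $\delta$ it
follows that $|\bm r_0(s)-\bm r_0(s')|\ge|s-s'|/2$. Suppose a point $\bm x$ lies in
the normal discs at both $s$ and $s'$. Then $|s-s'|\le4r_0$, and
$\frac12|\bm x-\bm r_0(\sigma)|^2$ is stationary at $\sigma=s$ and at $\sigma=s'$.
Between these points its second derivative is at least $1-5r_0\sup\kappa>0$. Hence
$s=s'$.

\section{The hypotheses of Theorem~\ref{T3}}\label{D}

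For (H1), fix integers $n_j$, not all zero. The function
$\sum_jn_j\sqrt{E-\lambda_j}$ does not vanish identically, because its derivative
diverges at the largest $\lambda_j$ with $n_j\ne0$. The same is true after any
change of signs of the $n_j$. The product over all sign choices is therefore a
nonzero polynomial in $E$, and has finitely many zeros. Between consecutive
thresholds there are only finitely many relations to exclude.

For (H2), let $V=0$ and take two modes with $m_a=m_b+1$. With
$\partial_+=\partial_x+\mi\partial_y$ we have $[h,z]=-2\partial_+$, so
$(\lambda_a-\lambda_b)\langle a|z|b\rangle=-2\langle a|\partial_+\chi_b\rangle$.
Green's identity gives
$(\lambda_a-\lambda_b)\langle a|\partial_+\chi_b\rangle
=-\oint\me^{\mi\phi}\,\partial_r\bar\chi_a\,\partial_r\chi_b$,
where the integral runs along the wall. Therefore
\begin{equation}
(\lambda_a-\lambda_b)^2\,\langle a|z|b\rangle=2r_0\,\rho_a'(r_0)\,\rho_b'(r_0).
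\end{equation}
The right-hand side is nonzero, since a nontrivial radial solution cannot vanish
together with its derivative. Any two modes with $|m_a-m_b|=1$ are thus coupled and
have different energies. The lowest energy at angular momentum $m$ increases with
$|m|$, so every open mode with $m\neq0$ is one step from an open mode with smaller
$|m|$. Every mode with $m=0$, including the ground mode, is one step from the first
doublet. This proves (H2).

\end{document}
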